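\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,array}
\newtheorem{proposition}{\textbf{Proposition}}
\newtheorem{fact}{\textbf{$\blacktriangleright$ Fact}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\pf}{\noindent\textbf{Proof\,: }}
\newcommand{\fin}{\hfill$\blacksquare$\par\medskip}
\newcommand{\rem}[1]{$\blacktriangleright$ \textbf{Remark #1}\,: }

\begin{document}
\title{Maximum likelihood on Riemannian symmetric spaces\,:\\
a proof from the triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gaussian distributions give a statistical meaning to the Riemannian barycentre of covariance matrices. The underlying theorem, due to Said, Hajri, Bombrun and Vemuri, holds on every Riemannian symmetric space of non-positive curvature. It says that the Gaussian likelihood has exactly one maximiser, whose location is the barycentre of the data, and whose scale is an increasing bijective function of their dispersion. Existing proofs draw on the structure theory of semisimple Lie groups, or on volume comparison, and import uniqueness of the barycentre from comparison geometry. This paper gives a short and complete proof which needs none of these tools. It has two geometric steps\,: (1) a count of unit balls controls the normalising factor, (2) the triangle inequality, applied to the iterates of a product of two symmetries, makes the barycentre unique. Curvature serves only to ensure that geodesics are shortest paths.
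\end{abstract}

\section{Introduction}

Averaging covariance matrices by means of their Riemannian barycentre is common in signal and image processing. A probabilistic model which justifies this practice was developed for real covariance matrices in~\cite{cheng,said17}, following~\cite{pennec}. Said, Hajri, Bombrun and Vemuri~\cite{source} carried it over to any Riemannian symmetric space $\M$ of non-positive curvature, and thereby to several spaces of structured covariance matrices.

Write $d$ for the distance of $\M$ and $dv$ for its volume element. For $\bar x\in\M$ and $\sigma>0$, the Gaussian distribution $G(\bar x,\sigma)$ has the following density with respect to $dv$,
\begin{equation}\label{eq:pdf}
\mbox{Gaussian density\,:}\qquad
p(x|\,\bar x,\sigma)=\frac{e^{\eta\,d^2(x,\bar x)}}{Z(\bar x,\sigma)}\,,\qquad
Z(\bar x,\sigma)=\int_\M e^{\eta\,d^2(x,\bar x)}\,dv(x)\,,\qquad
\eta=-\frac{1}{2\sigma^2}
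\end{equation}
A barycentre of points $x_1,\ldots,x_N\in\M$ is a global minimiser of
\begin{equation}\label{eq:variance}
\mbox{empirical variance\,:}\qquad E_N(x)=\frac1N\sum_{n=1}^N d^2(x,x_n)
\end{equation}
The main theorem of~\cite{source}, its Proposition 3, ties these two definitions together. The maximum likelihood estimates exist, are unique, and are given by
\begin{equation}\label{eq:main}
\mbox{main theorem\,:}\qquad
\hat x_N=\mbox{the barycentre of }x_1,\ldots,x_N\,,\qquad
\hat\sigma_N=\Phi\big(E_N(\hat x_N)\big)
\end{equation}
where $\Phi$ is a strictly increasing bijection of the positive half-line, depending only on $\M$. It comes with two companion results. Proposition 1 of~\cite{source} says that $Z$ is independent of $\bar x$ and strictly log-convex in $\eta$. Proposition 4 of~\cite{source} says that the formulae (\ref{eq:main}) return the true parameters when the data are replaced by $G(\bar x,\sigma)$ itself.

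Once $Z$ is known not to depend on $\bar x$, the link between likelihood and variance is immediate. The work lies elsewhere\,: one must show that $Z$ is finite, that every positive dispersion corresponds to a value of $\sigma$, and that the barycentre is unique. In~\cite{source}, $Z$ is studied by splitting $\M$ into factors and integrating in polar coordinates, with a Jacobian expressed through the roots of a Lie algebra. Later treatments~\cite{said21,chen24,chen26} control $Z$ by volume comparison instead. Uniqueness of the barycentre, in~\cite{source,said21}, rests on the convexity theory of Hadamard manifolds~\cite{karcher,afsari}.

The aim here is to obtain all three propositions directly from the definition of a symmetric space.

--- \textbf{In Section \ref{sec:geo}\,:} the two textbook facts on which the proof depends are recalled. Geodesics are shortest paths, and each point is the centre of a symmetry.

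--- \textbf{In Section \ref{sec:gauss}\,:} Propositions \ref{prop:z}, \ref{prop:mle} and \ref{prop:par} establish the results which bear the same numbers in~\cite{source}, under the same hypotheses. The key step is Proposition \ref{prop:mid}, which derives strict midpoint convexity of the squared distance from the triangle inequality. The section ends with a comparison to earlier proofs, which Table 1 summarises.

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{p{3.6cm}p{7cm}p{5.2cm}}
\multicolumn{3}{c}{\underline{Table 1\,: the tools behind each step}}\\[0.1cm]
\textit{Step} & \textit{Earlier proofs} & \textit{This paper}\\
Control of $Z$ & product decomposition and roots~\cite{source}, or volume comparison~\cite{said21,chen24} & counting unit balls, (\ref{eq:upper}) and (\ref{eq:lower})\\
Uniqueness of $\hat x_N$ & Hessian or triangle comparison~\cite{karcher,afsari,sturm} & triangle inequality, (\ref{eq:iterate}) and (\ref{eq:chain})\\
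Barycentre of $G(\bar x,\sigma)$ & referred in~\cite{source} to the matrix case~\cite{cheng,said17} & $\log u\leq u-1$, in (\ref{eq:gibbs})
\end{tabular}
\end{center}

\section{Background on geodesics and symmetries}\label{sec:geo}

Throughout, $\M$ is a simply connected Riemannian symmetric space of positive dimension and non-positive sectional curvature. This is the class considered in~\cite{source}, where $\M$ is a product of Euclidean spaces and spaces of non-compact type. Geodesics have unit speed, and $B(x,r)$ is the closed ball of centre $x$ and radius $r$.

Fact \ref{fact:geo} combines two basic theorems~\cite{docarmo} (Chapter 7). Since $\M$ is complete, the Hopf--Rinow theorem gives compactness of closed balls, and a shortest geodesic segment between any two points. The Cartan--Hadamard theorem says that no other geodesic segment joins these points.

\begin{fact}[Geodesics are shortest paths]\label{fact:geo}
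Closed balls are compact. Any two points lie on a geodesic $\gamma:\mathbb R\to\M$, and every geodesic satisfies $d(\gamma(s),\gamma(t))=|s-t|$ for all $s,t\in\mathbb R$.
\end{fact}

Fact \ref{fact:sym} is the definition of a symmetric space~\cite{helgason} (Chapter IV).

\begin{fact}[Symmetries]\label{fact:sym}
To each $z\in\M$ corresponds an isometry $I_z$ of $\M$, such that $I_z\gamma(t)=\gamma(2s-t)$ for every geodesic $\gamma$ with $\gamma(s)=z$. In particular, $I_z$ fixes $z$ and is its own inverse.
\end{fact}

Call $m$ a midpoint of $x$ and $y$ if $d(x,m)=d(m,y)=\frac12\,d(x,y)$. Midpoints exist by Fact \ref{fact:geo}. If $m$ is one, the segments from $x$ to $m$ and from $m$ to $y$ together form a shortest path, and therefore a geodesic. Thus,
\begin{equation}\label{eq:swap}
m\mbox{ is a midpoint of }x\mbox{ and }y\quad\Longrightarrow\quad I_m\,x=y
\end{equation}
So any point can be moved to any other by an isometry. As isometries preserve $dv$, all balls of radius $r>0$ have the same volume, denoted $V(r)\in(0,\infty)$.

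\section{Gaussian distributions and their likelihood}\label{sec:gauss}

Paragraph \ref{ss:z} deals with the normalising factor, and Paragraph \ref{ss:mid} with the squared distance. They are independent of one another. Paragraph \ref{ss:mle} combines them to obtain (\ref{eq:main}).

\subsection{The normalising factor\,: counting unit balls}\label{ss:z}

Two rough properties of $V(r)$ will suffice\,: it grows at most exponentially, and it is unbounded.

\begin{proposition}[Properties of $Z$]\label{prop:z}
(i) $Z(\bar x,\sigma)$ is finite and does not depend on $\bar x$. It is written $Z(\sigma)$.\\
(ii) The function $\psi(\eta)=\log Z(\sigma)$ is strictly convex on $(-\infty,0)$, and
\begin{equation}\label{eq:mean}
\psi'(\eta)=\int_\M d^2(x,\bar x)\,p(x|\,\bar x,\sigma)\,dv(x)
\end{equation}
(iii) $\psi'$ is a strictly increasing bijection from $(-\infty,0)$ onto $(0,\infty)$.
\end{proposition}

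\pf for (i), changing variables by an isometry moves $\bar x$ to any other point and leaves the integral unchanged. By compactness, a ball of radius $2$ is covered by some finite number $k$ of unit balls, and the same $k$ serves for every centre. Let $j\geq1$. Each point of $B(\bar x,j+1)$ is within distance $1$ of $B(\bar x,j)$, as one sees by moving along a geodesic towards $\bar x$. Hence, if certain unit balls cover $B(\bar x,j)$, the concentric balls of radius $2$ cover $B(\bar x,j+1)$. By induction, $k^j$ unit balls cover $B(\bar x,j+1)$, for all $j\geq0$. Summing over the shells $j\leq d(x,\bar x)<j+1$,
\begin{equation}\label{eq:upper}
Z(\sigma)\leq V(1)\sum_{j\geq0}k^j\,e^{\eta j^2}<\infty
\end{equation}

For (ii), let $\eta_0<0$. For $\eta\leq\eta_0$, the first two $\eta$-derivatives of $e^{\eta\,d^2(x,\bar x)}$ are bounded by a constant times $e^{\eta_0\,d^2(x,\bar x)/2}$, which is integrable by (i). Differentiation under the integral then shows that $\psi'$ and $\psi''$ are the mean and variance of $d^2(x,\bar x)$ under $G(\bar x,\sigma)$. Both are strictly positive, since this function of $x$ is non-negative, continuous and non-constant, and the density is everywhere positive.

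For (iii), only surjectivity remains. Fix $\rho>0$. Restricting the integral to $B(\bar x,r)$ gives $Z(\sigma)\geq e^{\eta r^2}V(r)$, so that
\begin{equation}\label{eq:lower}
\eta\rho-\psi(\eta)\leq\eta\,(\rho-r^2)-\log V(r)\qquad\mbox{for every }r>0
\end{equation}
Choosing $r^2<\rho$, the left-hand side tends to $-\infty$ as $\eta\to-\infty$. As $\eta\to0$, its upper limit is at most $-\log V(r)$ for every $r$. This upper limit is also $-\infty$, because $\M$, being unbounded, contains infinitely many disjoint unit balls, whence $V(r)\to\infty$. Therefore $\eta\rho-\psi(\eta)$ has a maximum inside $(-\infty,0)$, at which $\psi'(\eta)=\rho$.\fin

Since $\sigma=(-2\eta)^{-1/2}$ is an increasing bijection from $(-\infty,0)$ onto $(0,\infty)$, it follows from (iii) that
\begin{equation}\label{eq:phi}
\mbox{from dispersion to scale\,:}\qquad\Phi(\rho)=\big(-2\,(\psi')^{-1}(\rho)\big)^{-1/2}
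\end{equation}
defines a strictly increasing bijection of $(0,\infty)$ onto itself.

\subsection{The squared distance\,: iterating two symmetries}\label{ss:mid}

A product of two symmetries translates the geodesic through their centres. Because this geodesic is a shortest path, no point of $\M$ can be displaced less than the points which lie on it. This observation is all that is needed for uniqueness of barycentres.

\begin{proposition}[Midpoint inequality]\label{prop:mid}
Let $m$ be a midpoint of two distinct points $x,y\in\M$. For every $z\in\M$,
\begin{equation}\label{eq:mid}
2\,d^2(m,z)<d^2(x,z)+d^2(y,z)
\end{equation}
\end{proposition}

\pf let $a,b,c$ be the distances from $z$ to $x,y,m$, respectively. Choose a geodesic with $\gamma(0)=z$ and $\gamma(c)=m$. By Fact \ref{fact:sym}, the isometry $T=I_m\circ I_z$ sends $\gamma(t)$ to $\gamma(t+2c)$. Apply Fact \ref{fact:geo}, and then the triangle inequality along $z,\,x,\,Tx,\ldots,T^jx,\,T^jz$, to get
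\begin{equation}\label{eq:iterate}
2jc=d(z,T^jz)\leq a+j\,d(x,Tx)+a
\end{equation}
Divide by $j$ and let $j\to\infty$. This gives the first inequality in
\begin{equation}\label{eq:chain}
2c\,\leq\,d(x,Tx)\,=\,d(y,I_zx)\,\leq\,d(y,z)+d(z,I_zx)\,=\,b+a
\end{equation}
where the first equality comes from applying $I_m$ to both points and using (\ref{eq:swap}). Consequently,
$$
2c^2\leq\tfrac12(a+b)^2\leq a^2+b^2
$$
Equality throughout would require $a=b$ and $d(y,I_zx)=a+b$. Then $z$ would be a midpoint of $I_zx$ and $y$, and (\ref{eq:swap}) would give $y=I_zI_zx=x$, which is excluded.\fin

\subsection{Estimation of the parameters}\label{ss:mle}

The main theorem now follows in a few lines.

\begin{proposition}[Maximum likelihood estimates]\label{prop:mle}
Let $x_1,\ldots,x_N\in\M$, and let $L(x,\sigma)=\sum_n\log p(x_n|\,x,\sigma)$.\\
(i) These points have exactly one barycentre $\hat x_N$. For each $\sigma>0$, it is the unique maximiser of $L(\cdot\,,\sigma)$.\\
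(ii) Unless the points all coincide, $L$ has exactly one maximiser on $\M\times(0,\infty)$. This is $(\hat x_N,\hat\sigma_N)$, where $\hat\sigma_N=\Phi(E_N(\hat x_N))$ and $\Phi$ is the strictly increasing bijection (\ref{eq:phi}).
\end{proposition}

\pf the function $E_N$ is continuous, $E_N(x)\geq d^2(x,x_1)/N$, and closed balls are compact. So $E_N$ attains its minimum $\hat\rho$. If it did so at two distinct points, averaging (\ref{eq:mid}) over $z=x_1,\ldots,x_N$ would give $E_N(m)<\hat\rho$ at their midpoint. Thus the minimiser $\hat x_N$ is unique. By (i) of Proposition \ref{prop:z}, and because $\eta<0$,
$$
\frac1N\,L(x,\sigma)=\eta\,E_N(x)-\psi(\eta)\leq\eta\hat\rho-\psi(\eta)
$$
with equality exactly when $x=\hat x_N$. This gives (i). If the points do not all coincide, then $\hat\rho>0$. By (ii) and (iii) of Proposition \ref{prop:z}, the right-hand side is strictly concave in $\eta$, and is stationary at $\eta=(\psi')^{-1}(\hat\rho)$. Its unique maximum is therefore at $\sigma=\Phi(\hat\rho)$.\fin

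\rem{1}for $N\geq2$ independent samples from $G(\bar x,\sigma)$, the proviso in (ii) holds almost surely, since this distribution has a density. It is implicit in~\cite{source}, and is needed already on the real line. If all the points coincide, then $L(\hat x_N,\sigma)=-N\psi(\eta)$ increases strictly as $\sigma$ decreases to $0$. Formula (\ref{eq:main}) then gives the boundary value $\hat\sigma_N=0$, on setting $\Phi(0)=0$.\fin

It remains to replace the data by the distribution. Let
$$
E(x|\,\bar x,\sigma)=\int_\M d^2(x,z)\,p(z|\,\bar x,\sigma)\,dv(z)
$$
This is finite, by (\ref{eq:mean}) and the bound $d^2(x,z)\leq2\,d^2(x,\bar x)+2\,d^2(\bar x,z)$.

\begin{proposition}[Recovering the parameters]\label{prop:par}
The point $\bar x$ is the unique minimiser of $E(\cdot\,|\,\bar x,\sigma)$, that is, the unique barycentre of $G(\bar x,\sigma)$. Moreover, $\sigma=\Phi\big(E(\bar x|\,\bar x,\sigma)\big)$.
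\end{proposition}

\pf let $x\neq\bar x$, and put $p=p(\cdot\,|\,\bar x,\sigma)$ and $q=p(\cdot\,|\,x,\sigma)$. These densities have the same normalising factor, so
\begin{equation}\label{eq:gibbs}
\frac{E(\bar x|\,\bar x,\sigma)-E(x|\,\bar x,\sigma)}{2\sigma^2}
=\int_\M p\,\log\frac qp\;dv<\int_\M(q-p)\,dv=0
\end{equation}
Indeed, $\log u\leq u-1$ with equality only at $u=1$, and $q\neq p$ in a neighbourhood of $\bar x$. The formula for $\sigma$ is (\ref{eq:mean}) substituted into (\ref{eq:phi}).\fin

\rem{2}the proofs of Propositions \ref{prop:z} and \ref{prop:par} apply unchanged to any connected non-compact Riemannian homogeneous space, whatever its curvature. The same is true of Proposition \ref{prop:mle}, except that $\hat x_N$ need no longer be unique. Inequality (\ref{eq:gibbs}) also holds in the compact case. Hence $\bar x$ is the unique barycentre of $G(\bar x,\sigma)$ on every connected Riemannian homogeneous space. In~\cite{chen26} (Proposition 3.1), this is stated for symmetric spaces.\fin

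\subsection*{\textbf{Comparison to earlier proofs}}

The closest earlier treatments are~\cite{source} itself, Chapter 3 of Said's thesis~\cite{said21} on homogeneous Hadamard manifolds, and the work on homogeneous spaces in~\cite{chakraborty,chen24,chen26}. The change of variables in Proposition \ref{prop:z}, the use of $\eta$, and the maximisation of $L$ in two stages are taken from~\cite{said17,source}. The other steps compare as follows.\\[0.1cm]
A--\textit{Normalising factor\,:} no Jacobian is computed or estimated here, and Euclidean factors need no separate treatment. The covering count is of the kind familiar from the growth of groups~\cite{milnor}. Surjectivity of $\psi'$, which~\cite{source} asserts without details, is obtained from (\ref{eq:lower}) by the usual argument for exponential families~\cite{bn} (Chapter 9). The polar integral found in the course of the proof in~\cite{source} remains the tool for evaluating $Z$ and for sampling. These tasks, like the large-sample behaviour of $\hat x_N$, are separate from the three propositions and are not revisited.\\[0.1cm]
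B--\textit{Uniqueness of the barycentre\,:} the usual route starts from Fact \ref{fact:geo} and adds a quantitative comparison theorem, either for the Hessian of $d^2$~\cite{karcher,afsari} or for triangles~\cite{sturm}. It gives a stronger inequality than (\ref{eq:mid}), with $\frac12d^2(x,y)$ to spare, on all Hadamard manifolds. On a symmetric space, the two lines (\ref{eq:iterate}) and (\ref{eq:chain}) make that theorem unnecessary. Nor is it concealed in the premises. Facts \ref{fact:geo} and \ref{fact:sym} and implication (\ref{eq:swap}) hold in every finite-dimensional strictly convex normed space, where the stronger inequality fails unless the norm is Euclidean.

The ingredients of Proposition \ref{prop:mid} are classical. That an isometry displaces the points of its axis least belongs to Busemann's theory of axial motions~\cite{busemann55}. The bound $2\,d(m,z)\leq d(I_mx,I_zx)$ in (\ref{eq:chain}) is his condition of non-positive curvature~\cite{busemann48}. Lawson and Lim~\cite{lawson} develop metric convexity from point symmetries, starting from a contraction property of this type. In the above, the property is deduced from Facts \ref{fact:geo} and \ref{fact:sym} alone.\\[0.1cm]
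C--\textit{Barycentre of the distribution\,:} for this step,~\cite{source} refers to arguments given for matrices in~\cite{cheng,said17}. Chen~\cite{chen24} uses the symmetries of $\M$ to treat general radial densities. For the Gaussian density, the difference of variances in (\ref{eq:gibbs}) is minus a Kullback--Leibler divergence, so the statement reduces to Gibbs' inequality.

\end{document}
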